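\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\LL}{\mathcal L}

\title{On Approximating Multi-Criteria Max-TSP\\ by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Manthey's theorem that, for any fixed number of
objectives, the multi-criteria maximum traveling salesman problem can be
approximated within $2/3-\eps$ in undirected graphs and within $1/2-\eps$ in
directed graphs.

One argument covers both cases, and no edges have to be contracted or forced
into a cycle cover. We need no tail bound and no discrepancy theorem. The
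randomized approximation scheme for multi-criteria matching, which earlier
proofs use as a black box, is replaced by an elementary local search. The
resulting algorithm is deterministic.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-Criteria Maximum Traveling Salesman Problem}

\subsection{Tours and Covers}

Let $G=(V,E)$ be a complete graph on $n$ vertices, without loops and with
non-negative edge weights. Max-TSP asks for a Hamiltonian cycle, or
\emph{tour}, of largest total weight. The problem is called \emph{Max-STSP} for
undirected $G$ and \emph{Max-ATSP} for directed $G$.

A \emph{partial cover} is the edge set of a family of vertex-disjoint paths and
cycles, which are directed if $G$ is. It has at most $n$ edges. If it contains
no cycle, we call it a \emph{collection of paths}. Since $G$ is complete, such a
collection extends to a tour of at least the same weight. We set
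\[
  c=\begin{cases} 3 & \text{if $G$ is undirected,}\\
                  2 & \text{if $G$ is directed,}\end{cases}
  \qquad\text{and}\qquad \alpha=1-\frac1c .
\]
Every cycle has at least $c$ edges. For a single objective, this gives the
classical ratio $\alpha$ of Fisher et al.~\cite{FNW}: take a heaviest cycle
cover and delete a lightest edge from each of its cycles.

\subsection{Several Objectives}

With $k$ objectives, the weights are vectors $w\colon E\to\mathbb Q_{\ge0}^k$,
and $w(X)=\sum_{e\in X}w(e)$ for $X\subseteq E$. Vectors are compared
coordinate by coordinate. A set of tours is a \emph{$\rho$ approximate Pareto
curve} if, for every tour $H$, it contains a tour of weight at least
$\rho\cdot w(H)$. A \emph{$\rho$ approximation} is an algorithm that computes
such a set. A randomized one may fail with probability at most $1/2$.

\subsection{Known Results}

Bl\"aser et al.~\cite{BMP} obtained the ratios $\frac1k-\eps$ for Max-STSP and
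$\frac1{k+1}-\eps$ for Max-ATSP. Manthey~\cite{M} removed the dependence on
$k$. His main result is that both problems have randomized $\alpha-\eps$
approximations that run in polynomial time for fixed $k$ and $\eps$. His proof
guesses heavy edges and breaks cycles with the help of Hoeffding's inequality.
It treats directed and undirected graphs by separate constructions.

Gla\ss er et al.\ simplified the proof and achieved the ratio $\alpha$ itself,
first for directed graphs by topological degree theory~\cite{GRW10} and then
for both problems~\cite{GRW11}. The latter proof is the simplest that we know
of. It guesses a set of heavy edges and a set of buffer edges, approximates the
Pareto curve of the cycle covers that contain both sets, and breaks the cycles
using the multi-color Beck--Fiala theorem of Doerr and Srivastav~\cite{DS}.

All these algorithms call the randomized approximation scheme of Papadimitriou
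and Yannakakis~\cite{PY} for multi-criteria matching, either directly or
through its extension to cycle covers~\cite{MR}. That scheme rests on the
algebraic algorithm for exact matching~\cite{MVV}. Without it,
Manthey~\cite{Mdet} obtained the deterministic ratios $\frac1{2k}-\eps$ and
$\frac1{4k-2}-\eps$. Deterministic algorithms are also developed in Witek's
thesis~\cite{W}. Approximation schemes for matchings with several budgets,
based on rounding points of the matching polytope, are due to Chekuri et
al.~\cite{CVZ} and Grandoni et al.~\cite{GRSZ}.

\subsection{New Results}

We give a new proof of Manthey's result for both Max-STSP and Max-ATSP: for
every fixed $k$ and $\eps>0$, there is a polynomial-time $\alpha-\eps$
approximation (Theorem~\ref{thm:main}). Our algorithm is deterministic, but
what we claim as new is the proof, not the derandomization. The other results
of~\cite{M}, on Min-ATSP and on single-tour approximations for two objectives,
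are not treated here.

The proof is simpler than the earlier ones in two respects. First, if the
approximation scheme for cycle covers is granted, as in~\cite{M,GRW11}, then
only the two counting arguments of Section~\ref{sec:decomp} and the calculation
of Section~\ref{sec:alg} are needed (Remark~\ref{rem:blackbox}). Second, the
scheme need not be granted. Section~\ref{sec:local} replaces it by a local
search with a one-page analysis. The only result that we use without proof is
that a vertex of a non-empty polytope, given by rational linear constraints,
can be computed in polynomial time~\cite{S}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Idea of the Proof}

Let $H$ be a tour that we want to approximate. We begin by giving up a small
fraction of its weight so that it falls apart into short, vertex-disjoint
paths. Only a constant number of these paths are heavy. We guess them and
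remove their vertices from the graph, so they cannot interfere with anything
that we do afterwards.

The other paths form a set $N$ of light edges. Among the light edges of the
remaining graph, local search finds a partial cover whose weight vector is
close to that of $N$. Indeed, the difference between $N$ and any partial cover
can again be cut into short pieces. If no piece brings us closer to $N$, then
we are close already. Finally, we break the cycles and put the heavy paths back.

Several ingredients are borrowed. Guessing heavy paths together with a weight
bound $\beta$ for the other edges is from Manthey~\cite{M}, who credits Ravi and
Goemans~\cite{RG} for the guessing technique. Lemma~\ref{lem:cut} is the
shifting argument known from Baker~\cite{B}. Lemma~\ref{lem:break} is the usual
count of non-zero coordinates at a vertex of a polytope (cf.~\cite{GRSZ}), and
it takes the place of the discrepancy theorem in~\cite{GRW11}. Local search for
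multi-criteria TSP with weights one and two was analyzed by Angel et
al.~\cite{ABG}. Alternating paths are cut into pieces by Chekuri et
al.~\cite{CVZ} as well, and our quadratic estimate resembles Maurey's proof of
the approximate Carath\'eodory theorem~\cite{P}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Decompositions}
\label{sec:decomp}

The first lemma cuts paths and cycles into short pieces. It is used only in the
analysis.

\begin{lemma}
\label{lem:cut}
Let $\Gamma$ be a graph of maximum degree at most two whose nodes have
non-negative sizes, and let $\ell\ge1$ be an integer. There is a set $R$ of
nodes that carries at most a $1/\ell$ fraction of the total size, such that
every component of $\Gamma-R$ has fewer than $2\ell$ nodes.
\end{lemma}

\begin{proof}
Number the nodes consecutively along the paths and cycles of $\Gamma$, one
component after another. Let $R$ be a residue class modulo $\ell$ of least
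size. A component of $\Gamma-R$ consists of one run of consecutive numbers, or
of two runs if it wraps around a cycle. Each run has fewer than $\ell$ nodes.
\end{proof}

The second lemma turns a partial cover with light edges into paths.

\begin{lemma}
\label{lem:break}
Let $M$ be a partial cover, and let $\beta\ge0$ be a vector with
$w(e)\le\beta$ for all $e\in M$. In polynomial time, we can compute a
collection of paths $P\subseteq M$ with $w(P)\ge\alpha\cdot w(M)-k\beta$.
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_r$ be the cycles of $M$. With one variable $x_e$ for each of
their edges, consider the polytope
\[
  x\ge0,\qquad \sum_{e\in Z_j}x_e=1\quad(1\le j\le r),\qquad
  \sum_e x_e\,w(e)\le\frac{w(M)}c .
\]
It contains the point with $x_e=1/|Z_j|$ for $e\in Z_j$. Compute a vertex $x$,
and obtain $P$ by deleting one edge with $x_e>0$ from each cycle.

There are $r+k$ constraints besides $x\ge0$, so $x$ has at most $r+k$ non-zero
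coordinates. Every cycle has at least one of them. Hence, in all but at most
$k$ cycles, there is exactly one, and it equals $1$. The edges deleted from
these cycles weigh at most $w(M)/c$ in total. The other deleted edges weigh at
most $k\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Search on Light Edges}
\label{sec:local}

Let $F\subseteq E$, and let $\beta\ge0$ be a vector with $w(e)\le\beta$ for all
$e\in F$. For $e\in F$, round each $w_i(e)$ down to a multiple of $\beta_i/n$,
and call the result $u_i(e)$. (If $\beta_i=0$, then $u_i(e)=0$.) Every partial
cover $M\subseteq F$ satisfies
\begin{equation}
\label{eq:round}
  w(M)-\beta\le u(M)\le w(M),
\end{equation}
and $u(M)$ takes one of at most $(n^2+1)^k$ values. \textsc{Explore}
(Algorithm~\ref{alg:explore}) makes small exchanges as long as they lead to new
values. It adds at most $(n^2+1)^k$ partial covers to its list, and it tries
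$n^{O(\ell)}$ exchanges for each. Thus, it runs in polynomial time for fixed
$k$ and~$\ell$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $\LL\gets\{\emptyset\}$
\While{there are $M\in\LL$ and $X\subseteq F$ with $|X|<4\ell$ such that
  $M\sd X$ is a partial cover and $u(M\sd X)\notin\{u(M')\mid M'\in\LL\}$}
  \State add $M\sd X$ to $\LL$
\EndWhile
\State \Return $\LL$
\end{algorithmic}
\caption{$\textsc{Explore}(F,\beta,\ell)$. The symbol $\triangle$ denotes
symmetric difference.}
\label{alg:explore}
\end{algorithm}

\begin{lemma}
\label{lem:local}
Let $N\subseteq F$ be a collection of paths, and let $b$ be a vector with
$w(N)\le b$ and $\beta\le b/\ell^3$. Then the output $\LL$ of
$\textsc{Explore}(F,\beta,\ell)$ contains an $M$ with
$w(M)\ge w(N)-\frac{5k}{\ell}\cdot b$.
\end{lemma}

\begin{proof}
Objectives with $b_i=0$ vanish on $F$, and we ignore them. We scale the others
so that $b_i=1$, which does not affect the algorithm. Let $s(X)=\sum_i u_i(X)$
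be the \emph{size} of $X\subseteq F$. Then $s(N)\le k$, and
$s(e)\le k/\ell^3$ for all $e\in F$.

Choose $M\in\LL$ such that $d=u(N)-u(M)$ has minimum Euclidean norm $\|d\|$.
Since $\emptyset\in\LL$, we have $\|d\|\le\|u(N)\|\le\sqrt k$. Hence,
$s(M)\le s(N)+\sqrt k\,\|d\|\le2k$.

\medskip\noindent\emph{Splitting $M\sd N$ into small exchanges.}
Give every vertex one \emph{port} of capacity two if $G$ is undirected, and an
in-port and an out-port of capacity one if $G$ is directed. Each edge uses two
ports, and a set of edges is a partial cover if and only if it overloads no
port. At each port, form as many disjoint pairs as possible of an edge of
$N\setminus M$ and an edge of $M\setminus N$. Call paired edges
\emph{partners}. Every edge has at most two partners, so the partner relation
arranges $M\sd N$ in alternating paths and cycles.

Apply Lemma~\ref{lem:cut} to the graph on the node set $N\setminus M$ in which
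two nodes are adjacent if they have a common partner. This yields
$R\subseteq N\setminus M$ with $s(R)\le k/\ell$. Let $X_1,\ldots,X_m$ be the
components of $(M\sd N)\setminus R$ under the partner relation. Each $X_j$ has
fewer than $2\ell$ edges of $N$. Since it alternates, $|X_j|<4\ell$.

Moreover, $M\sd X_j$ is a partial cover. To see this, note that $X_j$ contains
all partners of its edges from $N$. When we pass from $M$ to $M\sd X_j$, the
load of a port therefore grows by at most the number of edges of
$N\setminus M$ that are unpaired at this port. If this number is positive, then
it equals the load under $N$ minus the load under $M$. So no port is overloaded.

\medskip\noindent\emph{Adding up the exchanges.}
Let $\Delta_j=u(M\sd X_j)-u(M)$. The sets $X_j$ partition
$(M\sd N)\setminus R$, and $\|\Delta_j\|\le s(X_j)\le4k/\ell^2$. Thus,
\[
  \sum_j\Delta_j=d-u(R)
  \qquad\text{and}\qquad
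  \sum_j\|\Delta_j\|^2\le\frac{4k}{\ell^2}\cdot\bigl(s(M)+s(N)\bigr)
  \le\frac{12k^2}{\ell^2}.
\]
Since \textsc{Explore} has stopped, the value $u(M)+\Delta_j$ occurs in $\LL$.
By the choice of $M$, we get $\|d-\Delta_j\|\ge\|d\|$, that is,
$2\langle d,\Delta_j\rangle\le\|\Delta_j\|^2$. Summing over $j$ gives
\[
  \|d\|^2-\|u(R)\|^2\;\le\;2\langle d,\,d-u(R)\rangle\;\le\;\frac{12k^2}{\ell^2},
\]
where the first inequality is $\|d-u(R)\|^2\ge0$. As
$\|u(R)\|\le s(R)\le k/\ell$, we conclude that $\|d\|\le4k/\ell$. By
\eqref{eq:round}, every objective satisfies
$w_i(M)\ge w_i(N)-1/\ell^3-4k/\ell\ge w_i(N)-5k/\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation Algorithm for Multi-Criteria Max-TSP}
\label{sec:alg}

Let $\ell=\lceil7k/\eps\rceil$. If $n<2\ell$, we simply output all tours.
Otherwise, we run Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
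\begin{algorithmic}[1]
\ForAll{collections of paths $K$ with $|K|\le2k\ell^4$}
  \ForAll{$\beta$ with $\beta_i\in\{0\}\cup\{w_i(e)\mid e\in E\}$ for every $i$}
    \State $F\gets\{e\in E\mid w(e)\le\beta$ and $e$ shares no vertex with $K\}$
    \ForAll{$M\in\textsc{Explore}(F,\beta,\ell)$}
      \State compute $P\subseteq M$ by Lemma~\ref{lem:break}
      \State output a tour that contains $K\cup P$
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\caption{The algorithm for $k$-criteria Max-STSP and Max-ATSP.}
\label{alg:main}
\end{algorithm}

\begin{theorem}
\label{thm:main}
For every fixed $k\ge1$ and $\eps>0$, there is a deterministic polynomial-time
algorithm that computes a $\frac23-\eps$ approximate Pareto curve for
$k$-criteria Max-STSP and a $\frac12-\eps$ approximate Pareto curve for
$k$-criteria Max-ATSP.
\end{theorem}

\begin{proof}
We may assume that $\eps<1$ and $n\ge2\ell$. In every iteration, $K$ and $P$
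are vertex-disjoint collections of paths, so a tour that contains $K\cup P$
exists.

We start with the ratio. Fix a tour $H$, and give each $X\subseteq H$ the size
$\sigma(X)=\sum_i w_i(X)/w_i(H)$, where $0/0=0$. Then $\sigma(H)\le k$ and
$w(X)\le\sigma(X)\cdot w(H)$. Apply Lemma~\ref{lem:cut} to the cyclic sequence
of the edges of $H$. We obtain $R\subseteq H$ with
$w(R)\le\frac k\ell\cdot w(H)$ such that $H\setminus R$ consists of
vertex-disjoint paths with fewer than $2\ell$ edges each.

Let $K$ be the union of those paths whose size exceeds $1/\ell^3$. There are at
most $k\ell^3$ of them, so $|K|\le2k\ell^4$. Let $N$ be the union of the other
paths, and let $\beta_i=\max_{e\in N}w_i(e)$, with $\beta=0$ if $N$ is empty.
Then $\beta\le w(H)/\ell^3$. In the iteration for this $K$ and this $\beta$, we
have $N\subseteq F$. Lemma~\ref{lem:local} with $b=w(H)$ provides an $M$ with
$w(M)\ge w(N)-\frac{5k}\ell\cdot w(H)$. By Lemma~\ref{lem:break}, the tour
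built from $M$ has weight at least
\begin{align*}
  w(K)+\alpha\cdot w(M)-k\beta
  &\ge\alpha\cdot\bigl(w(K)+w(N)\bigr)-\frac{6k}\ell\cdot w(H)\\
  &=\alpha\cdot\bigl(w(H)-w(R)\bigr)-\frac{6k}\ell\cdot w(H)\\
  &\ge\Bigl(\alpha-\frac{7k}\ell\Bigr)\cdot w(H)
  \;\ge\;(\alpha-\eps)\cdot w(H).
\end{align*}

As for the running time, there are $n^{O(k\ell^4)}$ pairs $(K,\beta)$, and each
is processed in polynomial time.
\end{proof}

\begin{remark}
\label{rem:blackbox}
A reader who is content with a randomized algorithm and the black box of the
earlier proofs can skip Section~\ref{sec:local}. The black box computes, with
probability at least $1/2$ and in polynomial time, a $1-1/\ell$ approximate
Pareto curve of cycle covers~\cite{PY,MR}. Run it with all weights outside $F$
set to zero, and intersect the resulting covers with $F$. Since $N$ extends to
a tour, one of these partial covers has weight at least
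$(1-1/\ell)\cdot w(N)$, which is the conclusion of Lemma~\ref{lem:local} with
room to spare. Repeating each call $O(\log n)$ times makes all calls succeed
with probability at least $1/2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

The ratios $2/3-\eps$ and $1/2-\eps$ follow from cutting paths into short
pieces twice, expanding a square, and counting the non-zero coordinates of a
vertex of a polytope. As in~\cite{M}, the exponent of the running time is
polynomial in $k$ and $1/\eps$; here it is $O(k^5/\eps^4)$.

Unlike the randomized algorithm of Gla\ss er et al.~\cite{GRW11}, ours does not
remove the $\eps$ from the ratios. On the other hand, the constant $\alpha$
enters only through Lemma~\ref{lem:break}. It would be interesting to know
whether a local search that avoids short cycles can beat $\alpha$ for every
number of objectives.

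\end{document}
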